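\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\textit{#1}}}
\newcommand{\set}[1]{{\lbrace #1 \rbrace}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\covered}{\lessdot}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\HH}{\mathbb H}

\subjclass[2020]{20F55, 06B10}
\title[Homomorphisms between infinite weak orders]{Homomorphisms between weak orders on infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Reading's classification of surjective homomorphisms between weak orders beyond finite Coxeter groups.
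Let $W$ be any Coxeter group of finite rank, and let $W'$ be a Coxeter group, finite or infinite, whose diagram has no label $\infty$.
A surjection $W\to W'$ preserving meets and bounded joins exists if and only if the diagram of $W'$ arises from that of $W$ by deleting vertices and then erasing edges or decreasing labels \emph{only within components of finite type}.
When neither diagram has a label $\infty$, we describe all such maps in terms of the finite case.
The criterion fails if $W'$ is allowed infinite labels.
In that generality we give necessary conditions, and we give a complete answer when $W$ is right-angled.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
The weak order on a Coxeter group $W$ is a meet-semilattice in which every set with an upper bound has a join \cite{orderings}.
When $W$ is finite, it is a lattice whose congruences are well understood \cite{congruence}, and Reading \cite{Reading} used that theory to decide when one finite weak order is a quotient of another.
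For infinite $W$, particular quotients have been studied, notably parabolic quotients \cite{Jed} and Cambrian semilattices \cite{RS}.
Isomorphisms are treated in \cite[Section~3.2]{BB}.
More recent work concerns Dyer's extended weak order and its quotients; see \cite{rank3} and the references there.

Our aim is to answer Reading's question without assuming that either group is finite.
We know of no earlier classification of this kind.
The answer differs sharply from the finite one, as we illustrate in Example~\ref{first ex} after fixing some terminology.

All Coxeter systems $(W,S)$ in this paper have finite rank, and $W$ also denotes the right weak order.
We write $m(s,t)$ for the order of $st$, and we use primes for a second system $(W',S')$.
A \newword{homomorphism} $\eta:W\to W'$ is a map such that $\eta(v\meet w)=\eta(v)\meet\eta(w)$ for all $v,w$, and $\eta(v\join w)=\eta(v)\join\eta(w)$ whenever $v\join w$ exists.
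For finite groups, this is a lattice homomorphism.
A \newword{diagram homomorphism} from $(W,S)$ to $(W',S')$ is a way of obtaining the second Coxeter diagram from the first, up to renaming vertices, by deleting vertices, erasing edges and decreasing labels.
The following is \cite[Theorem~1.2 and Corollary~1.8]{Reading}.

\begin{theorem}[Reading]\label{finite}
Let $W$ and $W'$ be finite.
A surjective homomorphism $W\to W'$ exists if and only if there is a diagram homomorphism from $(W,S)$ to $(W',S')$.
Each surjective homomorphism is determined by its restrictions to the standard parabolic subgroups of rank at most two.
\end{theorem}

\begin{example}\label{first ex}
Let $W$ be generated by the reflections in the sides of a hyperbolic triangle with all angles $\pi/4$, and obtain $W'$ by changing one label from $4$ to $3$.
In finite type, one would contract two side edges of an octagon at the bottom of the weak order and follow the consequences.
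Here that cannot work.
We will see in Section~\ref{triangle sec} that it would merge several tiles of the tiling for $W$ into a triangle bounded by walls.
Such a triangle has all angles at least $\pi/4$, so its area is at most $\pi/4$, which is the area of a single tile.

This obstruction is special to the example.
In the tiling for the triangle group $(2,3,8)$, many triangles are unions of several tiles \cite{Felikson}, and both $(2,3,8)$ and $(2,3,7)$ have the same finite standard parabolic subsets.
Nevertheless, there is no surjective homomorphism from the first weak order to the second.
\end{example}

A subset $J\subseteq S$ is \newword{spherical} if $W_J$ is finite, and \newword{$2$-spherical} if $m(s,t)<\infty$ for all $s,t\in J$.
We call $W$ $2$-spherical if $S$ is.
This class includes all finite groups, all irreducible affine groups of rank at least three, and all groups with a simply laced diagram.
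Call a diagram homomorphism \newword{admissible} if, once the vertices have been deleted, it erases edges and decreases labels only within spherical connected components of the remaining diagram.
Our main result is the following.

\begin{theorem}\label{main}
Let $(W,S)$ be any Coxeter system and let $(W',S')$ be $2$-spherical.
A surjective homomorphism from the weak order on $W$ to the weak order on $W'$ exists if and only if there is an admissible diagram homomorphism from $(W,S)$ to $(W',S')$.
\end{theorem}

\begin{remark}
If $W$ is $2$-spherical and maps onto $W'$, then $W'$ is $2$-spherical as well (Lemma~\ref{atoms}).
So Theorem~\ref{main} settles the question whenever \emph{either} diagram is free of the label $\infty$.
For finite $W$ every diagram homomorphism is admissible, and the statement becomes the first assertion of Theorem~\ref{finite}.
We use Theorem~\ref{finite} for the existence half of Theorem~\ref{main}.
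The other half is independent of it and needs no computer calculation.
\end{remark}

We prove two more precise statements.
For $w\in W$ and $J\subseteq S$, let $w_J$ be the largest element of $W_J$ below $w$.
As in \cite{Reading}, a surjective homomorphism is \newword{compressive} if it restricts to a bijection $S\to S'$.
The first statement, proved in Section~\ref{delete sec}, extends \cite[Theorem~1.5]{Reading}.

\begin{theorem}\label{factor}
Let $\eta:W\to W'$ be a surjective homomorphism with $W'$ $2$-spherical.
There are $J\subseteq S$ and an element $u$, minimal in $uW_J$, such that $\bar\eta(v)=\eta(uv)$ defines a compressive homomorphism $W_J\to W'$ and
\[\eta(w)=\bar\eta\bigl((u^{-1}w)_J\bigr)\qquad\text{for all }w\in W.\]
If $W$ is $2$-spherical, we may take $u=1$ and $J=\set{s\in S:\eta(s)\neq1}$.
\end{theorem}

The second says that a compressive homomorphism cannot alter an infinite component at all.

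\begin{theorem}\label{rigid}
Let $\eta:W\to W'$ be a compressive homomorphism, with $W'$ $2$-spherical and with $S'$ identified with $S$ by $\eta$.
Let $F$ be the union of the spherical components of the diagram of $W$, and let $I=S\setminus F$.
Then $m'(s,t)\le m(s,t)$ for all $s,t$, with equality if $s\in I$.
Thus $W=W_I\times W_F$ and $W'=W_I\times W'_F$.
The map $\eta$ is the product of the identity on $W_I$ and a compressive homomorphism $W_F\to W'_F$ of finite groups.
\end{theorem}

The last factor is one of the maps classified in \cite{Reading}.
So for $2$-spherical $W$, Theorems~\ref{factor} and~\ref{rigid} describe every surjective homomorphism onto a weak order.
With Theorem~\ref{finite} they give the following.

\begin{corollary}\label{cor}
Let $W$ be $2$-spherical and let $\eta:W\to W'$ be a surjective homomorphism.
Then $\eta$ is determined by its restrictions to the standard parabolic subgroups of rank at most two.
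If $W$ is infinite and irreducible and $1\notin\eta(S)$, then $\eta$ is an isomorphism, induced by an isomorphism of diagrams.
\end{corollary}

To prove Theorem~\ref{rigid}, we attach to each element of $W'$ the roots of $W$ that bound its fiber (Section~\ref{fiber sec}).
On a minimal non-spherical part of $W'$, a change of labels would produce a family of hyperbolic simplices.
In the plane we rule this out by following a discarded wall through the triangles (Section~\ref{triangle sec}).
We then show that rigidity spreads along the diagram, which also leads to the higher-dimensional cases (Section~\ref{decrease sec}).
Section~\ref{erase sec} shows that an infinite component cannot be cut off from its neighbors.

We close the introduction with what can be said when $W'$ has infinite labels.
The criterion of Theorem~\ref{main} is then still sufficient, but it is no longer necessary: the rank can even increase (Example~\ref{universal}).
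Reflection subgroups take over the role of standard parabolic subgroups.
Recall that a subgroup generated by reflections is a Coxeter group on a canonical set of generators \cite{Deodhar,Dyer}.
The next two results are proved in Section~\ref{infinity sec}.

\begin{theorem}\label{general}
Let $W$ and $W'$ be arbitrary, and suppose there is a surjective homomorphism $W\to W'$.
Then $W$ has a reflection subgroup, with canonical generators indexed by $S'$, whose Coxeter matrix $\mu$ has the following properties.
\begin{enumerate}
\item $m'\le\mu$, and $m'$ and $\mu$ have the same spherical subsets.
\item $m'=\mu$ on every subset that is $2$-spherical, is not spherical, and is connected in the diagram of $\mu$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{right}
Let $W$ be right-angled and let $W'$ be arbitrary.
A surjective homomorphism $W\to W'$ exists if and only if $(W',S')$ is isomorphic to a reflection subgroup of $W$ with its canonical generators.
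\end{theorem}

\begin{remark}
The conditions of Theorem~\ref{general} are not sufficient in general (Example~\ref{parity}).
We do not have a classification when $W'$ has an infinite label and $W$ is not right-angled.
\end{remark}

\section{Fibers and their walls}\label{fiber sec}
In this section, $\eta:W\to W'$ is a surjective homomorphism between arbitrary weak orders.
We show that each fiber of $\eta$ is bounded by walls indexed by $S'$, and we describe how these walls change from one fiber to the next.
For finite $W$, Lemmas~\ref{basic}, \ref{polygon}, \ref{root} and~\ref{convex} are familiar from the theory of congruences and shards \cite{congruence}.
The description by roots is modeled on that of the Cambrian fibers in \cite{RS}.

We use standard facts from \cite{BB,Humphreys} freely.
Let $V$ have the basis of simple roots $\alpha_s$ and the form $B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$.
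Let $\Phi$ be the root system, and $\Phi_J$ that of $W_J$.
We view roots as linear functions on $V^*$, and $D\subseteq V^*$ is the cone where the simple roots are nonnegative.
The set $\inv(w)$ of \newword{inversions} of $w$ consists of the positive roots that are negative on the interior of $wD$.
The weak order is containment of inversion sets.
An \newword{edge} is a cover relation $w\covered ws$.
Its \newword{type} is $s$, and its \newword{root} is $w\alpha_s$, the one inversion of $ws$ that is not an inversion of $w$.
Paths may traverse edges in either direction.

A \newword{residue} of type $J$ and rank $|J|$ is a coset $uW_J$.
It has a least element, its \newword{bottom}.
If $u$ is the bottom, then $v\mapsto uv$ embeds $W_J$ in $W$, preserving meets and joins.
The roots of the residue are the elements of $u\Phi_J$.
They are all the roots in the span of its \newword{simple roots} $u\alpha_j$, $j\in J$.
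A spherical residue is an interval.
Any set $J$ of descents of an element $v$ is spherical, and then $vW_J$ has top $v$ and bottom $\bigwedge_{j\in J}vj$.

A \newword{polygon} is a spherical residue of rank two.
If its type is $\set{s,t}$, then its \newword{order} is $m(s,t)$.
It has two \newword{bottom edges} at its bottom and two \newword{top edges} at its top, and its other edges are \newword{side edges}.
Opposite edges have the same root.
Two distinct covers of an element have a join exactly when they lie with it in a polygon, and the join is then the top of the polygon.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The fiber of each $x\in W'$ has a least element $\lambda(x)$, and $x\le\eta(w)$ if and only if $\lambda(x)\le w$.
\item $\eta$ maps each interval $[v,w]$ onto $[\eta(v),\eta(w)]$.
\item $\eta$ maps the elements covered by $\lambda(y)$ bijectively to those covered by $y$.
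\end{enumerate}
\end{lemma}
\begin{proof}
Fibers are closed under meets and lower intervals are finite, so $\lambda(x)$ exists.
If $x\le\eta(w)$, then $\lambda(x)\meet w$ maps to $x$, so $\lambda(x)\le w$.
The converse holds because $\eta$ preserves order.
For (2), if $\eta(v)\le x\le\eta(w)$, then $v\join\lambda(x)$ lies in $[v,w]$ and maps to $x$.

By (2) and minimality, lower covers of $\lambda(y)$ map to lower covers of $y$.
Two distinct ones have join $\lambda(y)$, so their images differ.
If $x\covered y$, then $\lambda(x)<\lambda(y)$, and a lower cover of $\lambda(y)$ that lies weakly above $\lambda(x)$ maps to $x$.
\end{proof}

By (2), an edge of $W$ is either \newword{contracted} to a point or mapped to an edge $e$ of $W'$.
In the second case we call it a \newword{lift} of $e$.
By (3), every edge of $W'$ has a lift.

\begin{lemma}\label{polygon}
For each polygon $P$ of $W$, one of the following holds.
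\begin{enumerate}
\item[(a)] Every edge of $P$ is contracted.
\item[(b)] One bottom edge and the opposite top edge lift the same edge, and the other edges are contracted.
\item[(c)] No top or bottom edge is contracted, $\eta(P)$ is a polygon, and the two maximal chains of $P$ map onto the two maximal chains of $\eta(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the chains as $u\covered a_1\covered\cdots\covered a_k\covered v$ and $u\covered b_1\covered\cdots\covered b_k\covered v$.
If $\eta(u)=\eta(a_1)$, then joining with $b_1$ gives $\eta(b_1)=\eta(v)$, and meeting this with $a_k$ gives $\eta(u)=\eta(a_k)$.
So (a) or (b) holds.
The same is true, dually, if a top edge is contracted.
Otherwise $\eta(a_1)$ and $\eta(b_1)$ are distinct covers of $\eta(u)$ with join $\eta(v)$, and (c) follows from Lemma~\ref{basic}(2).
\end{proof}

\begin{lemma}\label{lift}
Each spherical residue $R'$ of $W'$ is the image of a spherical residue $R$ of the same rank whose atoms map bijectively to the atoms of $R'$.
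Every edge of $R'$ has a lift in $R$.
\end{lemma}
\begin{proof}
Let $y$ be the top of $R'$ and let $v=\lambda(y)$.
By Lemma~\ref{basic}(3), the coatoms of $R'$ correspond to elements $vj$, for $j$ in some set $J$ of descents of $v$.
Put $R=vW_J$.
Its bottom $u$ is the meet of its coatoms, so $\eta(u)$ is the bottom of $R'$, and $\eta(R)=R'$ by Lemma~\ref{basic}(2).
An atom $a$ of $R$ satisfies $a\join vj=v$ for some $j\in J$.
Since $\eta(vj)\ne y$, it follows that $\eta(a)\neq\eta(u)$.
Distinct atoms have meet $u$, so their images are distinct.
Finally, Lemma~\ref{basic}(2) gives elements $w_1<w_2$ of $R$ over the ends of any given edge of $R'$, and a saturated chain from $w_1$ to $w_2$ contains a lift.
\end{proof}

We call such an $R$ a \newword{lift} of $R'$.

\begin{lemma}\label{root}
All lifts of an edge $e$ of $W'$ have the same root $\beta$.
Suppose $\beta$ is a positive combination of two distinct positive roots $\delta_1,\delta_2$.
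Then $\delta_1$ is an inversion either of all endpoints of lifts of $e$ or of none.
\end{lemma}
\begin{proof}
Let $e$ be $x\covered y$.
Let $v=\lambda(y)$, and let $v^-\covered v$ be the lift given by Lemma~\ref{basic}(3).
If $w^-\covered w$ is any lift, then $v\le w$ and $v\not\le w^-$.
Also $v^-\join w^-$ lies in $[w^-,w]$ and maps to $x$, so $v^-\le w^-$.
The root of $w^-\covered w$ is therefore an inversion of $v$ and not of $v^-$, which proves the first assertion.

Inversion sets and their complements in the positive roots are closed under positive combinations.
So at least one $\delta_i$ is an inversion of $w$, and at most one is an inversion of $w^-$.
Hence $w^-$ and $w$ have exactly one $\delta_i$ as an inversion, the same one.
This also applies to $v^-$ and $v$, and $v^-\le w^-$ shows that the index $i$ is the same for both edges.
\end{proof}

For $x\in W'$ and $s\in S'$, choose a lift with endpoints $w$ and $wr$ such that $\eta(w)=x$ and $\eta(wr)=xs$, and define
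\[\beta_s(x)=w\alpha_r\in\Phi.\]
This does not depend on the choice.
The root $\beta_s(x)$ is positive exactly when $x<xs$, and $\beta_s(xs)=-\beta_s(x)$.
If $x$ is the bottom of a spherical residue of type $J$, then the $\beta_j(x)$ for $j\in J$ are the simple roots of any lift.

\begin{lemma}\label{convex}
If $\eta(w)=x$, then every $\beta_s(x)$ is nonnegative on $wD$.
\end{lemma}
\begin{proof}
The fiber $C$ of $x$ is connected by paths, since it contains $[\lambda(x),v]$ for each $v\in C$.
A path running halfway around a polygon uses one edge from each opposite pair.
If that path lies in $C$, then so does the whole polygon, by Lemma~\ref{polygon}.
Thus braid moves, and removals of backtracks, take paths in $C$ to paths in $C$.
By Tits' solution of the word problem \cite[Theorem~3.3.1]{BB}, $C$ contains every shortest path between two of its elements.

Write $\beta_s(x)=v\alpha_r$ with $v\in C$ and $vr\notin C$.
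If this root were negative on the interior of $wD$, some shortest path from $v$ to $w$ would pass through $vr$.
\end{proof}

Now let $P'$ be a polygon of $W'$ of type $\set{s,t}$ with bottom $x$, and let $P$ be a lift.
The order $\mu$ of $P$ is determined by $B(\beta_s(x),\beta_t(x))=-\cos(\pi/\mu)$.
We call it the \newword{lifted order} of $P'$.
It is at least $m'(s,t)$, and we say that $P'$ is \newword{tight} if equality holds.

The roots of $P$ span a Euclidean plane $E$.
The lines orthogonal to them cut $E$ into $2\mu$ sectors, one for each element of $P$.
For $y\in P'$, let $\sigma(y)$ be the union of the sectors of the elements of $P$ that map to $y$.
By Lemma~\ref{polygon}(c), the sets $\sigma(y)$ are sectors that go once around the origin in the cyclic order of $P'$.
The inward unit normals of $\sigma(y)$ are $\beta_s(y)$ and $\beta_t(y)$.
The sectors of the top and bottom of $P'$ are opposite and have angle $\pi/\mu$.
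So each of the two lines bounding $\sigma(x)$ avoids the interior of every $\sigma(y)$ and has $m'(s,t)$ of these sectors on each side.
Any two consecutive sectors lie on one side of one of these lines.
The next lemma can be read off from this picture.

\begin{lemma}\label{sectors}
Let $y$ lie in a polygon $P'$ of type $\set{s,t}$.
\begin{enumerate}
\item $|B(\beta_s(y),\beta_t(y))|<1$, and $\beta_t(ys)=c\beta_t(y)+c'\beta_s(y)$ with $c>0$.
\item The roots $\beta_t(y)$ and $\beta_t(ys)$ are the inward normals of $\sigma(y)\cup\sigma(ys)$.
They are equal if $m'(s,t)=2$ and linearly independent if $m'(s,t)\ge3$.
\item If $P'$ is tight, then $\sigma(y)$ has angle $\pi/m'(s,t)$, and $\beta_t(ys)$ is the reflection of $\beta_t(y)$ in the root $\beta_s(y)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{generate}
Let $R'$ be a residue of $2$-spherical type $K$ with bottom $x$.
Put $\gamma_k=\beta_k(x)$ for $k\in K$, and let $G$ be generated by the reflections in these roots.
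\begin{enumerate}
\item For $y\in R'$ and $k\in K$, the root $\beta_k(y)$ is in the $G$-orbit of some $\gamma_j$.
\item Suppose that the polygons of $R'$ containing $x$ are tight.
Then all polygons in $R'$ are tight, and $\beta_k(xy)=\iota(y)\gamma_k$ for $y\in W'_K$.
Here $\iota:W'_K\to G$ is the group homomorphism sending $k$ to the reflection in $\gamma_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We consider $\beta_k(xy)$ by induction on the length of $y\in W'_K$.
Let $t$ be a descent of $y$.
If $k=t$, use $\beta_t(xy)=-\beta_t(xyt)$.
Otherwise, the polygon of type $\set{k,t}$ through $xy$ has bottom $xz$ with $z$ shorter than $y$.
The roots of its lift are generated from $\beta_k(xz)$ and $\beta_t(xz)$ by the reflections in these two roots.
This gives (1).
In (2), the hypothesis ensures that $\iota$ exists.
By induction the two roots are $\iota(z)\gamma_k$ and $\iota(z)\gamma_t$, so this polygon is tight, and Lemma~\ref{sectors}(3) gives the formula at $xy$.
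The formula implies that every polygon in $R'$ is tight.
\end{proof}

\section{Deleting vertices}\label{delete sec}
In this section, we prove the existence half of Theorem~\ref{main} and then Theorem~\ref{factor}.

For every Coxeter system and every $J\subseteq S$, the map $w\mapsto w_J$ is a surjective homomorphism $W\to W_J$ (see \cite{Jed} and \cite[Section~2]{RS}).
Given an admissible diagram homomorphism, let $J$ be the set of vertices that it keeps.
Then $W_J=W_I\times W_F$ and $W'\cong W_I\times W'_F$, where $W_F$ is finite and has a diagram homomorphism to $W'_F$.
The group $W'_F$ is finite too; see fact (M) in Section~\ref{triangle sec}.
The weak order on a product is the product of the weak orders, so Theorem~\ref{finite} supplies a surjective homomorphism $W_J\to W'$.
Composing with $w\mapsto w_J$ proves the ``if'' assertion of Theorem~\ref{main}, with no hypothesis on $W'$.

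\begin{lemma}\label{atoms}
If $W$ is $2$-spherical and $\eta:W\to W'$ is a surjective homomorphism, then $\lambda(S')\subseteq S$ and $W'$ is $2$-spherical.
\end{lemma}
\begin{proof}
For $s\in S'$, the element $v=\lambda(s)$ covers exactly one element $v^-$, and $\eta(v^-)=1$.
Suppose $v^-$ covers an element $w$.
The edges $w\covered v^-$ and $v^-\covered v$ lie in a common polygon, since $W$ is $2$-spherical.
The second is not a bottom edge, and it is not a top edge because $v$ has only one lower cover.
So the polygon has an uncontracted side edge, and it has a contracted bottom edge below $v^-$.
This contradicts Lemma~\ref{polygon}.
Thus $v^-=1$ and $v\in S$.
Any two elements of $S$ have a join, so the same is true of $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor}]
Let $G$ be generated by the reflections in the roots $\beta_s(1)$, $s\in S'$.
Suppose $G\subseteq uW_Ju^{-1}$, with $u$ minimal in $uW_J$.
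By Lemma~\ref{generate}(1), every uncontracted edge has its root in $u\Phi_J$.
Write $u^{-1}w=vv'$ with $v=(u^{-1}w)_J$.
Then $v'$ has no inversion in $\Phi_J$, so a reduced word for $v'$ gives a path from $uv$ to $w$ with no root in $u\Phi_J$.
Therefore
\begin{equation}\label{project}
\eta(w)=\eta\bigl(u(u^{-1}w)_J\bigr).
\end{equation}
In particular, $\bar\eta(v)=\eta(uv)$ is a surjective homomorphism $W_J\to W'$.

Take $J$ minimal such that a conjugate of $W_J$ contains $G$.
We claim that $J$ is $2$-spherical; the argument is standard (cf.\ \cite{MT}).
If $m(r,r')=\infty$ with $r,r'\in J$, then $W_J$ is an amalgamated product of $W_{J\setminus\set r}$ and $W_{J\setminus\set{r'}}$.
The finitely many generators of $G$, and their pairwise products, have finite order.
By Serre's lemma \cite[Section~I.6.5]{Serre}, $u^{-1}Gu$ fixes a vertex of the tree of this amalgam.
It then lies in a conjugate of a factor, contrary to minimality.

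By Lemma~\ref{atoms} applied to $\bar\eta$, each edge $1\covered s$ of $W'$ has a lift $u\covered ur_s$ with $r_s\in J$.
So $G$ is generated by the elements $ur_su^{-1}$, and minimality gives $J=\set{r_s:s\in S'}$.
Thus $\bar\eta$ is compressive.
If $W$ is $2$-spherical, then Lemma~\ref{atoms} shows directly that $G=W_J$ with $J=\lambda(S')$, so \eqref{project} holds with $u=1$.
It follows that $\eta(s)=1$ exactly for $s\in S\setminus J$.
\end{proof}

\section{Homomorphisms and triangle groups}\label{triangle sec}
In Sections~\ref{triangle sec}--\ref{erase sec}, $\eta:W\to W'$ is a surjective homomorphism and $W'$ is $2$-spherical.
The key to Theorem~\ref{rigid} is the following proposition.
In this section we set up its proof and carry it out for $|K|=3$.

\begin{proposition}\label{simplex}
If $K\subseteq S'$ is a minimal non-spherical subset, then every polygon in every residue of type $K$ is tight.
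\end{proposition}

We need three facts about diagrams \cite[Sections~2.6, 6.8 and~6.9]{Humphreys}.
\begin{enumerate}
\item[(M)] If a diagram is spherical, or connected and affine, then erasing an edge or decreasing a label produces a spherical diagram.
\item[(S)] A minimal non-spherical diagram with finite labels is connected and has at least three vertices.
It is either affine or a \newword{Lann\'er diagram}, that is, the diagram of a compact hyperbolic Coxeter simplex.
\item[(L)] A Lann\'er diagram with at least four vertices has largest label $4$ or $5$.
If the largest label is $4$, the diagram is a cycle.
If it contains both a cycle and the label $5$, it is a $4$-cycle with consecutive labels $5,3,k,3$, where $3\le k\le5$.
\end{enumerate}

Fix a residue $R'$ of type $K$ with bottom $x$, and take $\gamma_k$ and $G$ as in Lemma~\ref{generate}.
Let $\mu(s,t)$ be the lifted order of $xW'_{\set{s,t}}$.
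By Lemma~\ref{generate}(2), it suffices to prove that $\mu=m'$ on $K$.
\emph{We suppose that $\mu\neq m'$, and seek a contradiction.}

Every proper subset of $K$ is spherical for $\mu$, by Lemma~\ref{lift}.
Since $m'\le\mu$ and $m'\neq\mu$, fact (M) shows that $\mu$ is neither spherical nor affine.
So $\mu$ is a Lann\'er diagram.
The Gram matrix of the $\gamma_k$ is then nondegenerate, and they form a basis of a subspace $V_1\subseteq V$.
The group $G$ acts on $V_1$ as the Coxeter group of $\mu$ in its standard representation.
Its roots lie in $\Phi$, and its positive roots are positive in $\Phi$.

The Tits cone of this representation consists of the points of $V_1^*$ at which only finitely many positive roots of $G$ are negative.
Its rays form a hyperbolic space $\HH$ of dimension $|K|-1$.
The zero sets of the roots of $G$ are the \newword{walls}, and they cut $\HH$ into congruent compact simplices, the \newword{tiles}.
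By Lemmas~\ref{sectors}(1) and~\ref{generate}(1), for each $y\in R'$ the roots $\beta_k(y)$, $k\in K$, are roots of $G$ and form a basis of $V_1$.
Let $\Delta(y)$ be the subset of $\HH$ on which all of them are nonnegative.
Thus $\Delta(x)$ is the fundamental tile.

\begin{lemma}\label{Delta}
\begin{enumerate}
\item Each $\Delta(y)$ is a compact simplex and a union of tiles.
Call its facet in the wall of $\beta_k(y)$ its $k$-facet.
Then $\Delta(y)$ and $\Delta(yk)$ have the same $k$-facet and lie on opposite sides of it.
\item Suppose that one of $\pm\beta_k(y)$ is a positive combination of distinct positive roots $\delta_1,\delta_2$ of $G$.
Then $\delta_1$ does not take both signs on the $k$-facet of $\Delta(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\in K$, let $R_j$ be a lift of $yW'_{K\setminus\set j}$.
Choose a point $f_j\in V^*$ that lies in $wD$ for all $w\in R_j$ and at which exactly the roots of $R_j$ vanish.
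These roots span the same space as the $\beta_i(y)$ with $i\in K\setminus\set j$.
So $\beta_j(y)$ is nonzero at $f_j$, and it is positive there by Lemma~\ref{convex}.
The restrictions of the $f_j$ to $V_1$ therefore span the extreme rays of the simplicial cone defining $\Delta(y)$.
Only finitely many positive roots are negative at $f_j$, so these rays are points of $\HH$.
Hence $\Delta(y)$ is a compact simplex bounded by walls.
The assertion about $\Delta(yk)$ follows from Lemma~\ref{sectors}(1).

The vertices of the $k$-facet are given by the $f_j$ with $j\neq k$.
Each such $R_j$ contains a lift of the edge joining $y$ and $yk$, so $f_j\in wD$ for an endpoint $w$ of a lift.
By Lemma~\ref{root}, $\delta_1$ is nonnegative at all of these vertices or nonpositive at all of them.
\end{proof}

Consider the codimension-two face of $\Delta(y)$ on which $\beta_s(y)$ and $\beta_t(y)$ vanish.
By Lemma~\ref{generate}(1), the roots of $G$ vanishing on it are exactly the roots of a lift of $yW'_{\set{s,t}}$.
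In particular, the lifted order of each polygon in $R'$ is an entry of $\mu$.

\begin{proof}[Proof of Proposition~\ref{simplex} for $|K|=3$]
Let the tiles have angles $\pi/p$, $\pi/q$, $\pi/r$ with $p\le q\le r$.
Each has area $A=\pi(1-\frac1p-\frac1q-\frac1r)$.
The \newword{order} of a vertex of the tiling is the number $n\in\set{p,q,r}$ of walls through it.
These walls cut the plane into sectors of angle $\pi/n$.
The two walls bounding the sector that contains $\Delta(x)$ are \newword{basic} at the vertex.
The positive root of any other wall through the vertex is a positive combination of the positive roots of the basic walls.
At a vertex of $\Delta(y)$, the basic walls are those of the simple roots of the lifted polygon.
So they avoid the interior of $\Delta(y)$, as observed before Lemma~\ref{sectors}.

\smallskip\noindent\textbf{Step 1: Following a wall.}
Choose $s,t$ with $\mu(s,t)>m'(s,t)$, and let $v_0$ be the vertex of $\Delta(x)$ where $\gamma_s$ and $\gamma_t$ vanish.
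For some $y_0\in xW'_{\set{s,t}}$, a ray from $v_0$ along a wall $H$ enters the interior of $\Delta(y_0)$.
The wall $H$ is basic at every vertex on it other than $v_0$.
Indeed, its positive root is in the span of $\gamma_s$ and $\gamma_t$.
If that root is a positive combination of two positive roots, then both are in this span, so their walls meet at $v_0$.

Suppose the ray has entered the interior of $\Delta(y_{i-1})$, and let $v_i$ be the point where it leaves.
Since $H$ is basic at $v_i$, this point is not a vertex of $\Delta(y_{i-1})$.
So it is interior to a side, say the $s_i$-side, and the ray enters $\Delta(y_i)$ with $y_i=y_{i-1}s_i$.
This continues forever.
Let $H_i$ be the wall containing that side, and let $n_i$ be the order of $v_i$.
By Lemma~\ref{Delta}(2), $H_i$ is also basic at $v_i$.

Call the side of $H$ that contains $\Delta(x)$ the \emph{left} side.
The sector at $v_i$ that contains $\Delta(x)$ is bounded by $H$ and $H_i$, and its closure contains $v_0$.
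Hence the left half of $H_i$ makes the angle $\pi/n_i$ with the segment from $v_i$ to $v_0$.
Also, this segment is on the same side of $H_i$ as $\Delta(x)$.
So $\beta_{s_i}(y_{i-1})$ is positive and $y_{i-1}<y_i$.
Thus the infinite word $s_1s_2\cdots$ is reduced in $W'$.

\smallskip\noindent\textbf{Step 2: When two of the walls meet.}
We claim that if $i<j$ and $H_i$ meets $H_j$, then the following hold.
\begin{enumerate}
\item[(A)] $n_i<n_j$ if they meet on the left, and $n_i>n_j$ if they meet on the right.
\item[(B)] If $n_i,n_j\ge3$, then $(p,q)=(2,3)$ and $j=i+1$.
\end{enumerate}
Consider the triangle $T$ bounded by $H$, $H_i$ and $H_j$.
Its angles at $v_i$ and $v_j$ are $\pi-\pi/n_i$ and $\pi/n_j$ if it is on the left, and $\pi/n_i$ and $\pi-\pi/n_j$ if it is on the right.
The angle sum is less than $\pi$, which gives (A).

Let $n$ and $n'$ be the smaller and larger of $n_i,n_j$.
The third angle of $T$ is at least $\pi/r$, so $T$ has area at most $\pi(\frac1n-\frac1{n'}-\frac1r)$.
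It contains $n-1$ tiles at its corner of order $n$.
If $n\ge3$, then
\[2\pi\Bigl(1-\frac1p-\frac1q-\frac1r\Bigr)=2A\le\operatorname{area}(T)\le\pi\Bigl(\frac13-\frac2r\Bigr),\]
so $\frac1p+\frac1q\ge\frac56$.
This forces $(p,q)=(2,3)$, and equality holds throughout.
Then $T$ consists of just two tiles at that corner, so its side on $H$ is a side of one tile.
No vertex lies strictly between $v_i$ and $v_j$, which proves (B).

\smallskip\noindent\textbf{Step 3: The word is not reduced.}
The walls $H_1$ and $H_2$ meet, since they contain sides of $\Delta(y_1)$.
By (B), $p=2$.
Write $K=\set{a,b,c}$ with $\mu(a,c)=2$, so that $m'(a,c)=2$.
The reduced word $s_1s_2\cdots$ contains $b$ infinitely often, and between consecutive occurrences of $b$ it reads $a$, $c$, $ac$ or $ca$.

Suppose $s_is_{i+1}s_{i+2}s_{i+3}=bacb$.
By Lemma~\ref{sectors}(2), the $c$-side of $\Delta(y_i)$ lies on $H_{i+2}$, and the $a$-side of $\Delta(y_{i+2})$ lies on $H_{i+1}$.
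So $H_i$ meets $H_{i+2}$, and $H_{i+1}$ meets $H_{i+3}$.
By (B), each of the pairs $\set{n_i,n_{i+2}}$ and $\set{n_{i+1},n_{i+3}}$ contains~$2$.
On the other hand, $H_i\cap H_{i+1}$ and $H_{i+1}\cap H_{i+2}$ are the two ends of the $a$-side of $\Delta(y_i)$, so they are on opposite sides of $H$.
The same holds for $H_{i+1}\cap H_{i+2}$ and $H_{i+2}\cap H_{i+3}$.
By (A),
\[n_i>n_{i+1}<n_{i+2}>n_{i+3}\qquad\text{or}\qquad n_i<n_{i+1}>n_{i+2}<n_{i+3}.\]
In either case one of the two pairs avoids $2$, a contradiction.
The factor $bcab$ is excluded in the same way.

So the word eventually has the form $be_1be_2\cdots$ with each $e_k\in\set{a,c}$.
The walls of a factor alternating between $b$ and a single letter $e$ pass through a common point, so their numbers $n_i$ are distinct by (A).
There are at most three values, so $bebeb$ does not occur, and the $e_k$ alternate between $a$ and $c$.
A factor $beb$ uses three distinct values, so $2<q<r$, and (B) gives $q=3$.
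By symmetry we may suppose $\mu(b,c)=3$.
Then $m'(b,c)=3$, because $K$ is connected.
The word contains the factor $bcbabcb$, and in $W'$
\[bcb\,a\,bcb=cbc\,a\,cbc=cbabc.\]
So the word is not reduced, contradicting Step 1.
\end{proof}

\section{Decreasing edge labels}\label{decrease sec}
In this section, we show that tightness spreads along a connected diagram, and we use this to finish the proof of Proposition~\ref{simplex}.

\begin{lemma}\label{path}
Let $R'$ be a residue of type $\set{a,b,c}$, where $m'(a,b)\ge3$ and $m'(b,c)\ge3$.
If the polygons of type $\set{b,c}$ in $R'$ are tight, then all polygons in $R'$ are tight.
\end{lemma}
\begin{proof}
If $\set{a,b,c}$ is not spherical, apply Section~\ref{triangle sec}.
Otherwise $R'$ has a spherical lift, whose diagram has no cycle.
So $m'(a,c)=2$ and $\beta_a(x)\perp\beta_c(x)$, where $x$ is the bottom of $R'$.
By Lemma~\ref{generate}(2), it remains to show that $P'=xW'_{\set{a,b}}$ is tight.
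Let $\mu$ be its lifted order, and let $E$ and $\sigma(y)$ be its plane and sectors.

For $y\in P'$, let $\xi(y)$ be the orthogonal projection of $\beta_c(y)$ to $E$.
By Lemma~\ref{sectors}, $\xi(ya)=\xi(y)$, the vector $\xi(yb)$ is a reflection of $\xi(y)$, and
\[B(\xi(y),\beta_b(y))=-\cos(\pi/m'(b,c))\neq0.\]
So $\xi(y)$ has constant nonzero length and makes a constant angle with $\beta_b(y)$.
The unit vectors $\beta_b(y)$ and $\beta_b(ya)$ are distinct by Lemma~\ref{sectors}(2), so they are mirror images in the line spanned by $\xi(y)$.
The angle between them is therefore independent of $y$.
It follows that the $m'(a,b)$ sectors $\sigma(y)\cup\sigma(ya)$ all have the same angle, namely $2\pi/m'(a,b)$.

At $y=x$, the vector $\xi(x)$ is orthogonal to $\beta_a(x)$, so the mirror is the line separating $\sigma(x)$ from $\sigma(xa)$.
These two sectors are then mirror images, and their union has angle $2\pi/\mu$.
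Hence $\mu=m'(a,b)$.
\end{proof}

\begin{proposition}\label{spread}
Let $R'$ be a residue whose type $K$ is connected in the diagram of $W'$.
Suppose that, for one edge of the diagram on $K$, all polygons of that type in $R'$ are tight.
Then all polygons in $R'$ are tight.
\end{proposition}
\begin{proof}
Call a pair in $K$ tight if all polygons of that type in $R'$ are.
By Lemma~\ref{path}, an edge of the diagram that shares a vertex with a tight edge is tight.
So all edges are tight, and the same lemma shows that pairs at distance two are tight.

Let $a$ and $d$ be at distance at least three, and let $b$ be a neighbor of $a$ that is closer to $d$.
By induction $\set{b,d}$ is tight, and $d$ commutes with $a$ and $b$.
For $y\in R'$, the root $\beta_d(y)=\beta_d(ya)$ is therefore orthogonal to $\beta_b(y)$ and to $\beta_b(ya)$.
By Lemma~\ref{sectors}, these two roots span a plane that contains $\beta_a(y)$.
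So $\beta_d(y)\perp\beta_a(y)$ for all $y\in R'$, and $\set{a,d}$ is tight.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{simplex} for $|K|\ge4$]
We return to the setting of Section~\ref{triangle sec}, in which $\mu\ne m'$ is a Lann\'er diagram.
By (S), the diagram $m'$ on $K$ is affine or Lann\'er.

\smallskip\noindent\textbf{Case 1:} \textit{$m'$ is affine.}
Suppose a tile lies in $\Delta(y)$.
By Lemma~\ref{Delta}(1), each adjacent tile lies in $\Delta(y)$ or in some $\Delta(yk)$.
So every tile within $N$ steps of $\Delta(x)$ lies in some $\Delta(xy)$, where $y\in W'_K$ has length at most $N$.
The volumes of simplices in $\HH$ are bounded, so each $\Delta(xy)$ contains a bounded number of tiles.
But $W'_K$ has polynomial growth, while the number of tiles within $N$ steps grows exponentially.
This is a contradiction.

\smallskip\noindent\textbf{Case 2:} \textit{$m'$ and $\mu$ have the same largest label.}
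Let $m'(b,c)$ be this label.
All lifted orders in $R'$ are entries of $\mu$, so every polygon of type $\set{b,c}$ in $R'$ is tight.
Proposition~\ref{spread} gives $\mu=m'$, a contradiction.

\smallskip\noindent\textbf{Case 3:} \textit{$m'$ is Lann\'er, and its largest label is smaller than that of $\mu$.}
By (L), $m'$ is a cycle with largest label $4$, and $\mu$ has the label $5$.
By (L) again, both diagrams are the same $4$-cycle $a$---$s$---$t$---$b$---$a$, where
\[\mu(s,t)=5,\qquad \mu(a,s)=\mu(t,b)=3,\qquad\mu(a,b)\ge3,\qquad m'(s,t)\le4.\]
Let $E$ be the span of $\gamma_s$ and $\gamma_t$.
For $\beta\in V_1$, write $\beta=\bar\beta+\beta^\perp$ with $\bar\beta\in E$ and $\beta^\perp\perp E$.
The vectors $\bar\gamma_a$ and $\bar\gamma_b$ make an angle $\pi/5$, and both have squared length
\[\kappa=\frac1{4\sin^2(\pi/5)}=0.7236\ldots\]
Their orbits under the reflections in $\gamma_s$ and $\gamma_t$ are the alternate vertices of a regular decagon.
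Furthermore,
\[B(\gamma_a^\perp,\gamma_b^\perp)=B(\gamma_a,\gamma_b)-\kappa\cos(\pi/5)\le-\tfrac12-\kappa\cos(\pi/5)<-1.08.\]

Let $y\in xW'_{\set{s,t}}$.
Then $\beta_a(y)$ is a positive root, outside $E$, of the system of type $H_3$ with simple roots $\gamma_a,\gamma_s,\gamma_t$.
There are ten such roots.
They form two orbits of size five under the reflections in $\gamma_s$ and $\gamma_t$, on which the coefficient of $\gamma_a$ is $1$ and $\tau=(1+\sqrt5)/2$ respectively.
So $\beta_a(y)^\perp=c_a\gamma_a^\perp$ with $c_a\in\set{1,\tau}$.
Since roots are unit vectors, the projection $\bar\beta_a(y)$ has squared length at most $\kappa$.
The same holds with $b$ in place of $a$.
By Lemma~\ref{sectors}(1),
\[-1<B(\beta_a(y),\beta_b(y))<-1.08\,c_ac_b+B(\bar\beta_a(y),\bar\beta_b(y)).\]
Since $-1.08\,\tau+\kappa<-1$, we have $c_a=c_b=1$.
So $\bar\beta_a(y)$ and $\bar\beta_b(y)$ are vertices of the decagon, they determine $\beta_a(y)$ and $\beta_b(y)$, and their inner product is positive.
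The angle between them is an odd multiple of $\pi/5$, so they are the ends of an edge of the decagon.

By Lemma~\ref{sectors}(2), replacing $y$ by $ys$ fixes $\beta_b(y)$ and changes $\beta_a(y)$, while replacing $y$ by $yt$ does the opposite.
As $y$ goes around $xW'_{\set{s,t}}$, this edge therefore advances around the decagon without turning back.
It must return to its starting position after $2m'(s,t)\le8$ steps, which is impossible.
\end{proof}

\section{Erasing edges}\label{erase sec}
In this section, we show that no edge leaving an infinite component of $W'$ can have been erased.
This completes the proof of the main results.

\begin{proposition}\label{component}
Let $K$ be a non-spherical connected component of the diagram of $W'$.
Then the polygon $W'_{\set{k,d}}$ is tight for all $k\in K$ and $d\in S'\setminus\set k$.
\end{proposition}
\begin{proof}
The set $K$ contains a minimal non-spherical subset $K_0$, and the diagram on $K_0$ has an edge.
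Every polygon of that type lies in a residue of type $K_0$, so it is tight by Proposition~\ref{simplex}.
By Proposition~\ref{spread}, every polygon in $W'_K$ is tight.

Now let $d\notin K$.
By Lemma~\ref{sectors}(2), $\beta_d(y)=\beta_d(1)$ for all $y\in W'_K$.
Define a linear function $f$ on the root space of $W'_K$ by $f(\alpha'_k)=-B(\beta_d(1),\beta_k(1))$.
These values are nonnegative, and we must show that they vanish.
Lemmas~\ref{generate}(2) and~\ref{sectors}(1) give
\[|f(y\alpha'_k)|=|B(\beta_d(y),\beta_k(y))|<1\qquad(y\in W'_K,\ k\in K).\]
Suppose $f(\alpha'_k)>0$.
Then the coefficient $c_k$ of $\alpha'_k$ is bounded on the positive roots of $W'_K$, and so on all its roots.
If $j$ is a neighbor of $k$, applying the reflection $k$ to a positive root gives a root whose coefficient of $\alpha'_k$ is at least $c_j-c_k$.
So $c_j$ is bounded too.
Since $K$ is connected, the root system of $W'_K$ is bounded.
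Thus $W'_K$ is a bounded group of matrices.
It is also discrete \cite[Section~6.2]{Humphreys}, so it is finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Here $\beta_s(1)=\alpha_s$, so the lifted order of $W'_{\set{s,t}}$ is $m(s,t)$.
In particular $m'\le m$.
Let $I'$ be the union of the non-spherical components of the diagram of $W'$.
By Proposition~\ref{component}, $m$ and $m'$ agree on all pairs that meet $I'$.
So these are also non-spherical components of the diagram of $W$.
The set $S\setminus I'$ is spherical in $W'$, and hence in $W$ by Lemma~\ref{lift}.
Thus $I'=I$.

Let $y\in W'_I=W_I$.
Lemma~\ref{generate}(2) gives $\beta_k(y)=y\alpha_k$ for $k\in I$, and Lemma~\ref{sectors}(2) gives $\beta_d(y)=\alpha_d=y\alpha_d$ for $d\in F$.
By Lemma~\ref{convex}, the only element that can map to $y$ is $y$ itself.
So $\eta$ is the identity on $W_I$.
The top of $W_F$ is the join of $F$, so $\eta$ maps $W_F$ onto $W'_F$ by Lemma~\ref{basic}(2).
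Finally, each $w\in W$ equals $w_I\join w_F$, so $\eta(w)=w_I\join\eta(w_F)=w_I\,\eta(w_F)$.
\end{proof}

Theorems~\ref{factor} and~\ref{rigid} give the ``only if'' assertion of Theorem~\ref{main}: delete the vertices outside $J$, and then change labels within $F$.
Together with Lemma~\ref{atoms} and Theorem~\ref{finite}, they also give Corollary~\ref{cor}.

\section{Allowing infinite labels}\label{infinity sec}
In this section, $W$ and $W'$ are arbitrary.
We prove Theorems~\ref{general} and~\ref{right}, and then give examples that mark the limits of our results.

We use the standard fact that two edges with the same root are \newword{linked}: they are joined by a sequence of edges in which consecutive terms are opposite in a polygon.
To see this, let the edges be $v\covered v^+$ and $w\covered w^+$.
A shortest path from $v$ to $w$, followed by the second edge, is a shortest path from $v$ to $w^+$.
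So is the first edge followed by the reflected path.
These two paths are related by braid moves, and each move either keeps the edge with the given root or replaces it by the opposite edge of a polygon.

\begin{lemma}\label{simple wall}
Let $\eta:W\to W'$ be a surjective homomorphism and let $s\in S'$.
If $\beta_s(1)\in\inv(w)$, then $s\le\eta(w)$.
\end{lemma}
\begin{proof}
Suppose an edge $e$ of a polygon $P$ lifts an edge with root $\alpha'_s$.
We claim that the opposite edge does too.
This is clear in case (b) of Lemma~\ref{polygon}.
In case (c), the image of $e$ is a top or bottom edge, because a simple root is not a positive combination of two distinct positive roots.
So $e$ is a top or bottom edge of $P$, and the opposite edge lifts the opposite edge of $\eta(P)$.
By linking, every edge with root $\beta_s(1)$ lifts an edge with root $\alpha'_s$.
A saturated chain from $1$ to $w$ contains such an edge, so $\alpha'_s\in\inv(\eta(w))$.
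\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Put $\gamma_s=\beta_s(1)$.
If $m'(s,t)<\infty$, then $B(\gamma_s,\gamma_t)=-\cos(\pi/\mu(s,t))$, where $\mu(s,t)$ is the lifted order of $W'_{\set{s,t}}$.

Suppose $m'(s,t)=\infty$.
Then $s$ and $t$ have no upper bound, so by Lemma~\ref{simple wall} no element of $W$ has both $\gamma_s$ and $\gamma_t$ as inversions.
Two positive roots with $|B|<1$ generate a finite dihedral group, whose longest element inverts both.
If $B\ge1$, then every element inverting a suitable one of the two roots inverts the other \cite{BH}.
Hence $B(\gamma_s,\gamma_t)\le-1$, and we put $\mu(s,t)=\infty$.

Positive roots whose pairwise products are of the form $-\cos(\pi/n)$ with $n\ge2$, or at most $-1$, give the canonical generators of the reflection subgroup they generate \cite{Dyer}.
So we have a reflection subgroup with Coxeter matrix $\mu\ge m'$.
Lemma~\ref{lift} and fact (M) give (1).

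Let $L$ be a subset as in (2).
Composing with $W'\to W'_L$ does not change $\lambda(s)$ or $\gamma_s$ for $s\in L$.
The diagram of $W'_L$ has a non-spherical component $K$, and by Proposition~\ref{component}, $\mu=m'$ on all pairs in $L$ that meet $K$.
Since $L$ is connected in the diagram of $\mu$, we have $K=L$.
\end{proof}

The maps in the next proof are restriction quotients of CAT(0) cube complexes in the sense of \cite{CS}.
It is known that these preserve medians; see \cite[Proposition~2.20]{Fioravanti}.

\begin{proof}[Proof of Theorem~\ref{right}]
Every polygon of $W$ has order $2$.
So if a surjective homomorphism exists, the subgroup in the preceding proof has $\mu=m'$.

Conversely, let $G$ be a reflection subgroup with root system $\Phi_G\subseteq\Phi$.
For each $w\in W$, the set $\inv(w)\cap\Phi_G$ is the inversion set, relative to $G$, of a unique element $\eta(w)\in G$, and $\eta$ fixes $G$ pointwise \cite{Dyer}.
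The Cayley graph of $W$ is the $1$-skeleton of a CAT(0) cube complex \cite{Davis}, so it is a median graph \cite{Chepoi}.
Thus, for any three elements, the roots that are inversions of at least two of them form an inversion set.
Apply this to $v$, $w$ and $1$, and to $v$, $w$ and an upper bound.
We get $\inv(v\meet w)=\inv(v)\cap\inv(w)$, and $\inv(v\join w)=\inv(v)\cup\inv(w)$ when the join exists.
These identities survive intersection with $\Phi_G$, so $\eta$ is a surjective homomorphism.
\end{proof}

\begin{example}\label{universal}
Let $W$ have generators $a,b,c$ with all labels $\infty$.
The reflections $(ab)^ic(ab)^{-i}$ for $0\le i<n$ are the canonical generators of a subgroup of rank $n$ with all labels $\infty$.
By Theorem~\ref{right}, $W$ maps onto that weak order.
For $n>3$ there is no diagram homomorphism at all, so the hypothesis on $W'$ cannot be removed from Theorem~\ref{main}.
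\end{example}

\begin{example}\label{free}
The hypothesis cannot be removed from Theorem~\ref{rigid} either.
Let $\theta:U\to U'$ be a compressive homomorphism of finite Coxeter groups, say from $I_2(5)$ to $I_2(4)$.
Form $W$ and $W'$ by adding a generator $r$ with label $\infty$ to every other generator.
Each $w\in W$ has a normal form $g_0rg_1\cdots rg_k$, with all $g_i\in U$ and $g_i\neq1$ for $0<i<k$.
Put $\eta(w)=\theta(g_0)r\cdots r\theta(g_j)$, where $j$ is the first index such that $g_j$ is not the least element of its $\theta$-fiber, or $j=k$ if there is no such index.

This map is surjective and preserves order.
Suppose two normal forms share a prefix $h$ and then have different terms $g,g'$.
Their meet is $h(g\meet g')$.
If they are incomparable, they have a join only when both end with these terms, and the join is $h(g\join g')$.
If $\theta(g)=\theta(g')$, then one of $g,g'$ is not least in its fiber, so one of the two images ends at or before this position.
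It follows that $\eta$ preserves meets and joins.
Thus a label has been decreased in an infinite connected diagram.
\end{example}

\begin{example}\label{parity}
Let $m(a,b)=4$, $m(b,c)=2$ and $m(a,c)=\infty$, and obtain $W'$ by changing the $4$ to $3$.
The conditions of Theorem~\ref{general} hold, with $W$ itself as the subgroup.
However, there is no surjective homomorphism $W\to W'$.

An edge of type $a$ in $W$ lies in exactly one polygon, an octagon, and the opposite edge also has type $a$.
By linking, its root is the root of an edge of no other polygon.
A surjective homomorphism would lift the hexagon $W'_{\set{a,b}}$ to an octagon.
One bottom edge of this octagon has type $a$.
That edge and its opposite lift two opposite edges of the hexagon, one of which has type $b$ and so lies in a square.
A lift of the square is a second polygon with an edge having the same root, a contradiction.
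\end{example}

\end{document}
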